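# Knotted rays, knotted planes and contractible 3-manifolds are Borel complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rays and hyperplanes in $\mathbb R^n$ can be knotted only when $n=3$. We determine the exact complexity of classifying them in that dimension: it is that of classifying all countable graphs up to isomorphism. In particular, equivalence of rays is not a Borel relation. The same holds for pairs of individually unknotted rays, for knotted lines, and for contractible open subsets of $\mathbb R^3$. The proof builds a satellite operation from any countable linear order and recovers the order from the fundamental group at infinity.

## 1. Introduction

A *ray*, *line* or *plane* in $\mathbb R^3$ is a closed, locally flat subset homeomorphic to $[0,\infty)$, $\mathbb R$ or $\mathbb R^2$. Two subsets are *equivalent* if a homeomorphism of $\mathbb R^3$ carries one to the other. Fox and Artin [FA] found the first knotted rays and planes in 1948. In all other dimensions, even countable families of rays or hyperplanes have been classified [CKS]. In $\mathbb R^3$, as Calcut, Metcalf-Burton, Richard and Solus put it, "no classification is known or even conjectured" [CMRS]. We determine how hard this problem is.

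An equivalence relation $E$ *Borel reduces* to $F$ if there is a Borel map $f$ with $x\,E\,y\iff f(x)\,F\,f(y)$. It is *Borel complete* if it reduces to isomorphism of countable graphs and vice versa. Isomorphism on every class of countable structures reduces to graph isomorphism, and isomorphism of countable linear orders is Borel complete [FS]. We code topological objects by triangulations (see §7).

### Previous results

* There are infinitely many knot types of rays [AB], and indeed uncountably many [McP].
* Fox and Harrold [FH] classified the Wilder arcs, which correspond to special pairs of unknotted rays. Lomonaco [Lo] found uncountably many other such pairs.
* An uncountable family of Borromean rays is classified in [CMRS] by tails of sequences of four blocks.
* There are uncountably many contractible open subsets of $\mathbb R^3$ [McM]. As reported in [BS], Gompf and Panagiotopoulos have shown that contractible 3-manifolds cannot be classified by real numbers.
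* Homeomorphism of all noncompact surfaces [BS, IW], and of all noncompact 3-manifolds [IW], is Borel complete. The lower bound is obtained from the space of ends, using [CG].
* Equivalence of arbitrary wild knots is strictly harder than graph isomorphism [Ku]. The knots used there have infinitely many wild points.

The last two mechanisms do not apply here. A contractible open 3-manifold has one end, and the closure of a ray in $S^3$ has at most one wild point.

### New results

**Theorem A.** *Each of the following is Borel complete.*

* (a) *Equivalence of rays in $\mathbb R^3$. This holds even for the rays lying in a regular neighborhood of any one given knotted ray.*
* (b) *Equivalence of planes in $\mathbb R^3$, even of those that bound a half-space.*
* (c) *For each $k\ge2$, equivalence of unions of $k$ disjoint rays, each of which is unknotted.*
* (d) *Equivalence of lines in $\mathbb R^3$.*
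* (e) *Homeomorphism of contractible open 3-manifolds, even of contractible open subsets of $\mathbb R^3$.*
* (f) *For each $n\ge4$, PL homeomorphism of contractible open PL $n$-manifolds. Graph isomorphism also reduces to homeomorphism of these manifolds.*

The lower bounds are new. The upper bounds are essentially due to Iannella and Weinstein [IW].

Thus classifying single rays in $\mathbb R^3$ is exactly as hard as classifying all open 3-manifolds, or all countable groups. Adding the point at infinity gives the same lower bound for four classical families in $S^3$: arcs wild only at one endpoint, 2-spheres with one wild point, wild arcs that are unions of two tame arcs, and knots with one wild point.

Graph isomorphism is not Borel [FS], so we obtain the following.

**Corollary.** *None of the relations in Theorem A is Borel. Hence none has a Borel assignment of complete invariants whose equality is a Borel relation. This excludes real numbers, sequences of finite objects up to tail equivalence, and countable sets of such invariants.*

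In particular, no classification of the type found in [FH] and [CMRS] extends to all rays.

### Method

For a countable linear order $L$, we insert one satellite layer for each element of $L$, nested in the order of $L$. The $q$-th layer begins at height about $q$, so the construction is locally finite. The layers can slide independently along the ray, so the result forgets the enumeration of $L$ (§4). It remembers the order, because a graph defined from the fundamental groups of neighborhoods of infinity contains the space of cuts of $L$ (§§5–6).

Building wild objects from "excellent" blocks, and detecting pieces in fundamental groups, follows Myers [My1, My2]. Linear orders were used for wild knots in [Ku]. Lemma 4.1 is a version of the classification of families of rays in $\mathbb R^2$ in [CKS, §9].

## 2. Preliminaries

In dimension three, locally flat objects may be taken to be PL, and homeomorphic PL pairs are PL homeomorphic [Bi, Mo, Br]. We use this freely.

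A *half-space* is a manifold homeomorphic to $\mathbb R^2\times[0,\infty)$. Every homeomorphism of its boundary extends over it. A closed regular neighborhood of a ray is a half-space and is unique up to ambient isotopy [CKS, §3]. The *exterior* of a 1-manifold is the closure of the complement of a regular neighborhood.

Homotopies of loops are free. A loop is *essential* if it has infinite order in $\pi_1$. Loops $c,c'$ are *commensurable* if $c^k\simeq c'^{\,l}$ for some nonzero integers $k,l$.

**Lemma 2.1.** *Let $r$ be a ray in an open 3-manifold $M$. Suppose every compact subset of $M$ lies in the interior of a locally flat ball whose boundary meets $r$ once, transversely. Then $M\cong\mathbb R^3$ and $r$ is unknotted.*

*Proof.* Exhaust $M$ by nested such balls, the first containing the endpoint of $r$. The region between consecutive boundaries is $S^2\times[0,1]$ and meets $r$ in one spanning arc. By the light bulb trick [CMRS, Example 2.1], this pair is a product. The initial arc is standard in the first ball, since its free end can be retracted. Match up the product structures inductively. ∎

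**Lemma 2.2.** *Let a 3-manifold $U$ be cut into pieces along a locally finite family of disjoint, properly embedded, two-sided surfaces, each $\pi_1$-injective in the adjoining pieces. Then the pieces are $\pi_1$-injective in $U$.*

*If loops $c,c'$ in pieces $W,W'$ are homotopic in $U$, there are pieces $W=W_0,\dots,W_s=W'$ and loops $c=c_0,\dots,c_{s+1}=c'$ such that $c_i\simeq c_{i+1}$ in $W_i$, and $c_i$ lies in a cutting surface between $W_{i-1}$ and $W_i$ for $1\le i\le s$.*

*Proof.* The fundamental group of each component of $U$ is that of a graph of groups. An element fixing two vertices of the Bass–Serre tree fixes the segment between them. ∎

We call such a sequence a *chain*.

A compact, connected, orientable 3-manifold is *excellent* if it is a Haken manifold other than a ball, its boundary is incompressible, and all its properly embedded incompressible annuli and tori are boundary-parallel. We use two results of Myers [My1, Theorem 1.1 and Lemma 2.1].

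* **(M1)** In a compact, connected, orientable 3-manifold with no boundary spheres, every properly embedded arc is homotopic rel endpoints to one with excellent exterior.
* **(M2)** Glue two excellent manifolds along a connected boundary subsurface of negative Euler characteristic. If this subsurface and its complement in the boundary are incompressible in each of them, then the union is excellent.

## 3. One layer

Let $\rho=\{(0,0,z):z\ge1\}$. Let $T$ be a torus obtained from the unit sphere by adding a small handle away from $\rho$, and put $T_j=4^{j-1}T$ for $j\ge1$. Let $\Sigma$ be a sphere obtained from the sphere of radius 2 by pushing out a finger, within radius 3, through which $\rho$ passes. Thus $\rho$ meets each $T_j$ once and meets $\Sigma$ three times.

Let $R'$ be the exterior of $\rho$ in the region between $T_1$ and $\Sigma$. Let $R''$ be its exterior in the region between $\Sigma$ and $T_2$. Each has connected boundary of genus two. By (M1), choose arcs with excellent exteriors
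$$\delta'\subset R' \text{ from } p\in T_1 \text{ to } p'\in\Sigma,\qquad \delta''\subset R'' \text{ from } p' \text{ to } 4p .$$
These two exteriors meet in a four-holed sphere. No component of its complement in either boundary is a disk, so (M2) applies. Their union $B$ is therefore excellent. Put $\Gamma=\pi_1B$.

The ray $\delta=\bigcup_{j\ge0}4^j(\delta'\cup\delta'')$ meets each sphere $4^j\Sigma$ once. Join the endpoints of $\rho$ and $\delta$ inside $T_1$ to obtain a line $\lambda$. By Lemma 2.1, **every subray of $\lambda$ is unknotted**.

Let $Y$ be the exterior of $\lambda$. The twice-holed tori $P_j=Y\cap T_j$ cut it into compact blocks $B_0,B_1,B_2,\dots$. For $j\ge1$, the block $B_j$ is a copy of $B$ lying between $P_j$ and $P_{j+1}$. Write
$$Y[j]=\bigcup_{i\ge j}B_i .$$

Identify the regular neighborhood of $\lambda$ with $\mathbb R\times D^2$, so that $\partial Y=\mathbb R\times S^1$ and $\partial P_j=\{\pm j\}\times S^1$. Denote these two meridians by $\mu_\pm$, suppressing $j$. A meridian generates $H_1(Y)\cong\mathbb Z$, so it is essential in every subset of $Y$ containing it.

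**Lemma 3.1.** *Let $j\ge1$.*

1. *Each $B_i$ with $i\ge j$ is $\pi_1$-injective in $Y[j]$.*
2. *The loops $\mu_+$ and $\mu_-$ are not commensurable in $Y[j]$.*
3. *Suppose an essential loop $c$ in $Y[j]$ is, for every $m\ge j$, commensurable in $Y[j]$ with a loop in $Y[m]$. Then $c$ is commensurable with $\mu_+$ or $\mu_-$.*
4. *Every action of $\Gamma$ on a tree, without inversions and with cyclic edge stabilizers, fixes a vertex.*

*Proof.* The curves $\mu_\pm$ cut the genus three surface $\partial B$ into two halves, which deformation retract to $P_1$ and $P_2$. Since $\partial B$ is incompressible, both are $\pi_1$-injective in $B$. This gives (1).

By the annulus theorem [CF], essential loops in $\partial B$ that are homotopic in $B$ are homotopic in $\partial B$. Give $\partial B$ a hyperbolic metric in which $\mu_\pm$ are geodesics. An essential loop in either half is homotopic within that half to its closed geodesic. Uniqueness of closed geodesics now gives:

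* (i) $\mu_+$ and $\mu_-$ are not commensurable in $B$;
* (ii) a loop in $P_1$ or $P_2$ that is homotopic in $B$ to $\mu_+^k$, $k\ne0$, is homotopic to it within that surface;
* (iii) an essential loop in $P_1$ that is homotopic in $B$ into $P_2$ is homotopic to a power of $\mu_+$ or $\mu_-$.

For (2), cut $Y[j]$ into blocks and suppose a chain joins $\mu_+^k$ to $\mu_-^l$. By (ii) and induction, each intermediate loop is homotopic in its surface $P_i$ to $\mu_+^k$. The last step contradicts (i).

For (3), choose $i>j$ with $c\subset B_j\cup\dots\cup B_{i-1}$, and cut along $P_i$ and $P_{i+1}$ only. A chain joins a nonzero power of $c$ to a loop in $Y[i+1]$. It contains a homotopy in $B_i$ from $P_i$ to $P_{i+1}$, and (iii) applies.

For (4), an action with no fixed vertex would give a two-sided essential surface in $B$ whose fundamental group embeds in an edge stabilizer [CS, Proposition 2.3.1]. This would be an essential sphere, disk or annulus, and $B$ has none. ∎

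## 4. The slab of a linear order

Regard the plane as $\Pi=D^2\cup([0,\infty)\times S^1)$. Let $t:\Pi\to[0,\infty)$ be the height, equal to $0$ on $D^2$. With $Q=[0,1]\times[0,\infty)$, we have
$$[0,1]\times\Pi=([0,1]\times D^2)\cup(Q\times S^1).$$
Call the circles $\{\mathrm{pt}\}\times S^1$ *fibers*. Call $[0,1]\times\{0\}$ the *axis*, where $0$ is the center of $D^2$.

Let $(L,\prec)$ be a linear order whose underlying set is a subset of $\mathbb N$. The symbol $<$ between integers keeps its usual meaning. By recursion on $q$, choose pairwise disjoint closed rational intervals $\hat I_q\subset(0,1)$, for $q\in L$, arranged from left to right according to $\prec$. Let $I_q$ be the middle third of $\hat I_q$, and put
$$H_q=I_q\times[q+\tfrac12,\infty)\subset Q .$$
These half-strips form a locally finite family.

Parametrize $\partial H_q$ by $\mathbb R$ as follows. The bottom is parametrized affinely by $[-\frac12,\frac12]$. The points of height $q+s$ on the left and right sides have parameters $-s$ and $s$. This identifies $\partial H_q\times S^1$ with $\partial Y$.

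**Definition.** The *slab* $S_L$ is obtained from $[0,1]\times\Pi$ by replacing each $H_q\times S^1$ with a copy $Y_q$ of $Y$.

Its boundary consists of the two planes $\{0,1\}\times\Pi$.

**Lemma 4.1.** *If $L\cong L'$, there is a homeomorphism $S_L\to S_{L'}$ that is the identity on the boundary and preserves the axis.*

*Proof.* Let $\varphi:L\to L'$ be an isomorphism. Put $n_q=q+\frac12$ and $n_q'=\varphi(q)+\frac12$.

We first move $Q$ vertically. Let $\theta_q$ be a homeomorphism of $[0,\infty)$ that is the identity below $\frac12\min(n_q,n_q')$ and translates $[n_q,\infty)$ to $[n_q',\infty)$. Let $\beta_q:\hat I_q\to[0,1]$ be continuous, equal to $1$ on $I_q$ and to $0$ on $\partial\hat I_q$. Use
$$(x,t)\longmapsto\bigl(x,\ (1-\beta_q(x))\,t+\beta_q(x)\,\theta_q(t)\bigr)\qquad(x\in\hat I_q),\tag{4.1}$$
and the identity elsewhere. The supports are disjoint. They are locally finite because only finitely many $q$ have $\min(n_q,n'_q)$ below a given bound. So this is a homeomorphism of $Q$.

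Next we move horizontally. For $n\in\mathbb N$, let $g_n$ be an increasing homeomorphism of $[0,1]$ taking $I_q$ affinely onto $I'_{\varphi(q)}$ for the finitely many $q$ with $n_q'\le n+1$. It exists because $\varphi$ preserves order. Put $g_{n+s}=(1-s)g_n+sg_{n+1}$ for $0\le s\le1$, and apply $(x,t)\mapsto(g_t(x),t)$.

The composite fixes the sides of $Q$ and takes $H_q$ to $H'_{\varphi(q)}$, preserving boundary parametrizations. Take its product with the identity of $S^1$, extend by $g_0\times\mathrm{id}$ on $[0,1]\times D^2$, and use the identity $Y_q\to Y_{\varphi(q)}$ on the inserted copies of $Y$. ∎

Let $N_0=(-\infty,0]\times\Pi$ and $N_1=[1,\infty)\times\Pi$. These are regular neighborhoods of the rays $\zeta_0=(-\infty,-1]\times\{0\}$ and $\zeta_1=[2,\infty)\times\{0\}$. Put $M_L=N_0\cup S_L\cup N_1$.

**Lemma 4.2.** *We have $M_L\cong\mathbb R^3$, and each $\zeta_i$ is unknotted in $M_L$. Consequently $N_0\cup S_L$ and $S_L\cup N_1$ are half-spaces, and $S_L$ is contractible.*

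*Proof.* If $L$ has one element, then up to collars
$$S_L=Y\cup\bigl([-\tfrac12,\tfrac12]\times D^2\bigr).$$
Attaching a half-space to either boundary plane gives the exterior of a subray of $\lambda$, which is a half-space. For finite $L$, planes $\{x\}\times\Pi$ cut $S_L$ into one-element slabs. By induction, $N_0\cup S_L$ and $S_L\cup N_1$ are half-spaces, and the lemma follows in this case.

Now let $L$ be infinite and let $K\subset M_L$ be compact. Choose $m\ge1$ so that, for all $q\ge m$, the set $K$ misses $Y_q$ and everything lying over $\hat I_q\times[q/2,\infty)$. Let $L_m=\{q\in L:q<m\}$.

Apply formula (4.1) for the elements $q\ge m$, now with $\theta_q$ an increasing embedding of $[0,\infty)$ into $[0,q+\frac12)$ that fixes $[0,q/2]$. The image misses each such $H_q$. We obtain an open embedding $M_{L_m}\to M_L$ that is the identity on $K\cup N_0\cup N_1$.

By the finite case, $K$ lies in the interior of a ball in $M_{L_m}$ whose boundary crosses $\zeta_i$ once. Its image is such a ball in $M_L$. Lemma 2.1 gives the first assertion. The rest follows from uniqueness of regular neighborhoods and the fact that $M_L$ deformation retracts to $S_L$. ∎

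## 5. Caps and an invariant

Lemma 4.2 shows that the layers disappear when an empty half-space is attached to one side. We will show that they survive when the fibers remain essential on both sides.

**Definition.** A *cap* is a pair $(C,A)$ such that:

* $C$ is a 3-manifold with one boundary component identified with $\Pi$;
* $A$ is a closed subpolyhedron of $C$, possibly empty, disjoint from $\Pi$;
* for some compact $K\subset C$, all sufficiently high circles $\{t\}\times S^1\subset\Pi$ are essential in $C\setminus(A\cup K)$.

We omit $A$ from the notation when it is empty.

**Lemma 5.1.** *The following are caps:*

1. *the collar $[0,1]\times\Pi$;*
2. *the half-space $[0,\infty)\times\Pi$, together with a nonempty finite set of rays $[1,\infty)\times\{p_i\}$, $p_i\in\operatorname{int}D^2$;*
3. *the exterior of any knotted ray in $\mathbb R^3$;*
4. *a certain contractible, relatively open subset of $[0,\infty)\times\Pi$ that contains $\{0\}\times\Pi$.*

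*Proof.* Winding numbers give (1) and (2).

For (4), let $W\subset S^3$ be the Whitehead continuum. Its complement $M$ is irreducible, contractible and not homeomorphic to $\mathbb R^3$. Choose a round closed ball meeting $W$ in just one boundary point $w$. Deleting $w$ from this ball gives a half-space $N$ that is closed in $M$. Put $C=M\setminus\operatorname{int}N$. This is a deformation retract of $M$, hence contractible. Sending $w$ to infinity exhibits it as an open subset of a half-space containing the boundary plane.

For (3), let $M=\mathbb R^3$, let $N$ be a regular neighborhood of the ray, and let $C$ be its exterior.

In both cases write $N=[0,\infty)\times\Pi$, with core ray $r=[1,\infty)\times\{0\}$. Extend the function $\max(x,t)$ on $N$ to a proper function $h:M\to[0,\infty)$. Suppose $C$ is not a cap. Let $K\subset M$ be compact and connected and contain the endpoint of $r$, and choose $m$ with $h\le m$ on $K$.

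The annulus $\Pi\cap\{h>m\}$ is not $\pi_1$-injective in $C\cap\{h>m\}$. By the loop theorem, the circle $t=m+1$ bounds a properly embedded disk there. Together with the disk $N\cap\{h=m+1\}$, this gives a sphere that misses $K$ and crosses $r$ once. The sphere bounds a ball. This ball contains the endpoint of $r$, since $r$ eventually lies outside it, and so it contains $K$. By Lemma 2.1, $M\cong\mathbb R^3$ and $r$ is unknotted. This is a contradiction in both cases. ∎

### The invariant

For a manifold $U$, let $\Lambda(U)$ be the countable discrete set of commensurability classes of loops in $U$. Let $X$ be a manifold of any dimension and $A\subset X$ a closed set. A *thread* of $(X,A)$ is an element
$$e=(e_K)\in\varprojlim_K\Lambda\bigl(X\setminus(A\cup K)\bigr)$$
such that some $e_K$ is essential. Here $K$ ranges over the compact subsets of $X$. Once $e_K$ is essential, the same holds for all larger $K$. With the inverse limit topology, the threads form a separable metrizable space $\mathcal T(X,A)$.

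Distinct threads $e,e'$ are *adjacent* if there is a compact $K_0$ with the following property. For every compact $K\supset K_0$ there is, for some base point, a homomorphism
$$\Gamma\longrightarrow\pi_1\bigl(X\setminus(A\cup K)\bigr)$$
that sends $\mu_-,\mu_+$ into the classes $e_K,e'_K$ in some order, and whose composite with the map to $\pi_1(X\setminus(A\cup K_0))$ is injective.

Let $\mathcal G(X,A)$ be the closure in $\mathcal T(X,A)$ of the set of threads adjacent to some other thread. We regard it as a topological space with a graph structure, whose *edges* are the adjacent pairs. An *isomorphism* is a homeomorphism preserving adjacency in both directions.

Clearly $\mathcal G(X,A)$ is a topological invariant of the pair. It can be computed from any cofinal sequence of compact sets, and it is unchanged if $A$ is altered within a compact set.

Fix caps $(C_0,A_0)$ and $(C_1,A_1)$. Attach $C_i$ to $S_L$ along $\{i\}\times\Pi$ and put
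$$X_L=C_0\cup S_L\cup C_1,\qquad A=A_0\cup A_1 .$$

**Theorem B.** *For any two caps there is a countable ordinal $\alpha\ge1$ with the following property. Put*
$$L^\sharp=\omega^\alpha+2+L+\mathbb Z+1+(\omega^\alpha)^*,$$
*where the star reverses the order. For countable linear orders $L,L'$, the following are equivalent:*

1. *$L\cong L'$;*
2. *the pairs $(X_{L^\sharp},A)$ and $(X_{L'^\sharp},A)$ are homeomorphic;*
3. *$\mathcal G(X_{L^\sharp},A)\cong\mathcal G(X_{L'^\sharp},A)$.*

Lemma 4.1 gives (1)⇒(2), and (2)⇒(3) is immediate. The next section proves (3)⇒(1). The two ordinal summands will separate $L$ from whatever the caps contribute to $\mathcal G$.

## 6. Recovering the order

In §§6.1–6.2, $L$ is a linear order on $\mathbb N$ with a least and a greatest element.

A *cut* of $L$ is an initial segment. The cuts, ordered by inclusion, form a compact space $\mathcal C\subset2^{\mathbb N}$ whose topology is the order topology. Each $q\in L$ gives consecutive cuts
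$$q^-=\{p:p\prec q\},\qquad q^+=\{p:p\preceq q\},$$
and every consecutive pair arises this way. The cuts $q^\pm$ are dense in $\mathcal C$. The two extreme cuts, $\varnothing$ and $L$, are isolated.

### 6.1. Neighborhoods of infinity

Extend the height $t$ to a proper function $h:X_L\to[0,\infty)$. On $Y_q$, arrange that $h\ge q+\frac12$ and
$$Y_q\cap\{h>q+j\}=Y[j]\setminus P_j\qquad(j\ge1).$$
On the caps use any proper extension. Put $U_n=\{h>n\}\setminus A$. We consider only integers $n\ge2$ so large that the fibers are essential in both $C_i\cap U_n$.

Cut $U_n$ along its intersections with the $\partial Y_q$ and with the two planes $\partial S_L$. Every cutting surface is an open annulus whose core is a fiber. There are four kinds of pieces.

* **Gaps.** These are the products $F\times S^1$, where $F$ is a component of $([0,1]\times(n,\infty))\setminus\bigcup_q\operatorname{int}H_q$. There are $n+1$ of them, indexed by the cuts of $(\{0,\dots,n-1\},\prec)$. Each $F$ is contractible, since it retracts vertically to a segment at height $n+\frac14$.
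* **Active layers.** These are the $Y_q\cap U_n$ with $q<n$. Each is a copy of $Y[n-q]\setminus P_{n-q}$. It adjoins two consecutive gaps, along annuli with cores $\mu_-$ and $\mu_+$.
* **Inactive layers.** These are the $Y_q$ with $q\ge n$. Each adjoins one gap, along one annulus.
* **Cap pieces.** These are the components of $C_i\cap U_n$. One of them adjoins the first gap (if $i=0$) or the last gap (if $i=1$), along one annulus. The others are components of $U_n$.

The annuli are $\pi_1$-injective in the adjoining pieces, so Lemma 2.2 applies. The fibers in a gap determine an essential class in $\Lambda(U_n)$, its *fiber class*. A subset of $U_n$ *carries* a class if it contains a loop in that class.

**Lemma 6.1.**

* (a) *Distinct gaps have distinct fiber classes.*
* (b) *The fiber class of a gap is carried only by that gap and the pieces adjoining it.*
* (c) *An essential class that is not a fiber class is carried by at most one piece.*
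* (d) *Essential loops in one piece that are commensurable in $U_n$ are commensurable in that piece.*

*Proof.* Consider a chain joining nonzero powers of two essential loops. Each intermediate loop is a nonzero power of a fiber, in an annulus bordering exactly one gap. A homotopy within one piece cannot change this gap. For active layers this is Lemma 3.1(2), and every other piece meets at most one gap.

So either the chain is a single homotopy within one piece, or all its intermediate loops are powers of fibers of a single gap. Statements (a)–(c) follow. For (d), note also that a piece other than a gap meets any given gap in at most one annulus. ∎

### 6.2. Computing the graph

A cut $x\in\mathcal C$ determines a thread, whose $n$-th term is the fiber class of the gap indexed by $x\cap\{0,\dots,n-1\}$. By Lemma 6.1(a), this embeds $\mathcal C$ in $\mathcal T(X_L,A)$. The image consists exactly of the threads whose terms are fiber classes for all large $n$. We identify $\mathcal C$ with this image.

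Let $\mathcal T_i$ be the closed set of threads whose $n$-th term is carried by $C_i\cap U_n$ for all $n$. By $\pi_1$-injectivity and Lemma 6.1(d), inclusion identifies $\mathcal T(C_i,A_i)$ homeomorphically with $\mathcal T_i$. By Lemma 6.1(b) and (c), the sets $\mathcal T_0$ and $\mathcal T_1$ are disjoint. The only cut in $\mathcal T_0$ is the least one, and the only cut in $\mathcal T_1$ is the greatest one.

Let $J_i\subset\mathcal T(C_i,A_i)$ be the union of $\mathcal G(C_i,A_i)$ with the thread of high circles in $\Pi$. That thread is the extreme cut just mentioned. The space $J_i$ is closed in $\mathcal T_i$ and **does not depend on $L$**.

**Proposition 6.2.** *We have $\mathcal G(X_L,A)=J_0\cup\mathcal C\cup J_1$. Its edges are those of $\mathcal G(C_0,A_0)$ and $\mathcal G(C_1,A_1)$, together with the pairs $\{q^-,q^+\}$ for $q\in L$.*

*Proof.* The listed pairs are edges. For the caps this follows from $\pi_1$-injectivity of the pieces. For $\{q^-,q^+\}$, fix $n>q$. The blocks $B_j\subset Y_q$ leave every compact set as $j\to\infty$. For large $j$ they are $\pi_1$-injective in $U_n$, by Lemmas 3.1(1) and 2.2. Their meridians $\mu_\pm$ are the fibers on the two sides of $H_q$, as required.

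Conversely, let $e,e'$ be adjacent. For large $n$, the definition gives an embedding $\Gamma\to\pi_1U_n$. By Lemma 3.1(4), its image is conjugate into the group of a piece. Thus:

$$\text{for all large }n,\text{ some piece of }U_n\text{ carries both }e_n\text{ and }e'_n.\tag{6.1}$$

*We claim that $e\in\mathcal T_0\cup\mathcal C\cup\mathcal T_1$.* Suppose not. Being a fiber class, and being carried by a given cap, both pass from $e_m$ to $e_n$ when $m\ge n$. Hence, for all large $n$, the class $e_n$ is essential, is not a fiber class, and is not carried by a cap. By (6.1) it is carried by a layer $Y_q\cap U_n$. By Lemma 6.1(c), $q$ is independent of $n$.

Fix a large $n>q$ and a loop in $Y_q\cap U_n$ representing $e_n$. By Lemma 6.1(d), for every $m\ge n$ it is commensurable within $Y_q\cap U_n$ with a loop in $Y_q\cap U_m$. Lemma 3.1(3) now shows that $e_n$ is a fiber class. This contradiction proves the claim, and the same holds for $e'$.

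*Suppose that one of the threads, say $e$, is not a cut.* Then $e\in\mathcal T_i$ for some $i$. For large $n$, Lemma 6.1(c) shows that the only piece carrying $e_n$ lies in $C_i$. So the embeddings of $\Gamma$ factor through $C_i\cap U_n$, up to conjugacy. Hence $e'\in\mathcal T_i$, and by Lemma 6.1(d) the threads $e,e'$ are adjacent in $(C_i,A_i)$.

*Suppose instead that both are cuts.* For large $n$ they determine different gaps. By (6.1) and Lemma 6.1(b), these gaps adjoin a common piece, so they are consecutive. Thus the two cuts differ in exactly one element of $\{0,\dots,n-1\}$ for every large $n$. They therefore form a pair $\{q^-,q^+\}$.

This determines all edges. Taking the closure of their endpoints gives the first assertion. ∎

### 6.3. Proof of Theorem B

Write $\mathcal G=\mathcal G(X_L,A)$. Call a closed set $W\subset\mathcal G$ *linked* if, whenever $W$ is partitioned into two nonempty closed sets, some edge joins the two parts. Isomorphisms preserve this notion.

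**Lemma 6.3.** *For cuts $x\subsetneq y$, the interval $[x,y]\subset\mathcal C$ is the smallest linked subset of $\mathcal G$ containing $x$ and $y$.*

*Proof.* Partition $[x,y]$ into nonempty closed sets $W_0\ni x$ and $W_1$. Let $z=\min W_1$. The set $[x,z)=W_0\cap[x,z]$ is compact, so it has a maximum. This maximum and $z$ are consecutive cuts, hence adjacent. So $[x,y]$ is linked.

Now let $W$ be linked and contain $x$ and $y$. For $q\in y\setminus x$, consider the partition of $\mathcal G$ into closed sets
$$J_0\cup\{z\in\mathcal C:q\notin z\}\qquad\text{and}\qquad J_1\cup\{z\in\mathcal C:q\in z\}.$$
Both parts meet $W$. By Proposition 6.2, the only edge between them is $\{q^-,q^+\}$. So $q^\pm\in W$. Each $z\in(x,y]$ is the supremum of the cuts $q^+$ with $q\in z\setminus x$. Since $W$ is closed, it contains $[x,y]$. ∎

A point has *Cantor–Bendixson rank* $\beta$ if it is isolated in the $\beta$-th derived set. Only countably many ranks occur in a separable metrizable space. Choose a countable ordinal $\alpha\ge1$ that is not the rank of any point of $J_0$ or $J_1$. This choice depends only on the caps.

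Now let $L$ be any countable linear order, and apply the preceding results to $L^\sharp$. The sets $J_0$, $J_1$, and $\mathcal C$ with its two extreme cuts removed partition $\mathcal G$ into three closed, hence open, sets. Ranks can therefore be computed in each separately.

Let $x_-$ be the cut just after the summand $\omega^\alpha$, and let $x_+$ be the cut just before $(\omega^\alpha)^*$. The cuts up to $x_-$ form an open and closed copy of the ordinal interval $[0,\omega^\alpha]$. So $x_-$ has rank $\alpha$, and all smaller cuts have smaller rank. The symmetric statement holds for $x_+$. Thus the set $\Omega$ of points of $\mathcal G$ of rank exactly $\alpha$ satisfies
$$\{x_-,x_+\}\subset\Omega\subset[x_-,x_+].$$
By Lemma 6.3, $[x_-,x_+]$ is the smallest linked set containing $\Omega$.

An isomorphism $\mathcal G(X_{L^\sharp},A)\to\mathcal G(X_{L'^\sharp},A)$ therefore takes $[x_-,x_+]$ onto $[x'_-,x'_+]$. By Lemma 6.3 again, it preserves betweenness on this interval, so it preserves or reverses the order. Passing to pairs of consecutive cuts gives an order-preserving or order-reversing bijection
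$$2+L+\mathbb Z+1\ \longrightarrow\ 2+L'+\mathbb Z+1 .$$

In both orders, the least element has an immediate successor and the greatest has no immediate predecessor. So the bijection preserves order, and $L+\mathbb Z\cong L'+\mathbb Z$. In $L+\mathbb Z$, the final copy of $\mathbb Z$ consists exactly of the points $p$ such that every interval $[p,q]$ is finite. Hence $L\cong L'$. ∎

## 7. Proof of Theorem A

We code an object by a locally finite simplicial complex with vertices in $\mathbb N$, together with a subcomplex. These codes form a standard Borel space. A map defined on a class of codes counts as Borel if it is the restriction of a Borel map on this space.

### Upper bounds

We give a short version, for pairs, of the rational PL argument of [IW]. To a triangulated pair $(X,A)$, assign the following countable structure.

* Its elements are the PL maps from standard simplices to $X$ that are defined by rational data.
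* It has an operation for precomposition with each rational PL map between standard simplices.
* It has predicates recording the dimension of the domain, and whether the image lies in $A$.

This assignment is Borel. An isomorphism of two such structures gives a bijection of rational points that agrees on each simplex with a PL map. The same is true of its inverse, so it extends to a PL homeomorphism of pairs.

Conversely, a PL homeomorphism of pairs is simplicial on suitable subdivisions. Move the vertices of both subdivisions slightly, within their carriers, to rational points. This gives a rational PL homeomorphism, and hence an isomorphism of the structures.

So PL homeomorphism of pairs reduces to graph isomorphism. For our three-dimensional objects it coincides with homeomorphism. This proves all the upper bounds.

### Lower bounds

By [FS], it suffices to reduce isomorphism of linear orders on $\mathbb N$. In each case we choose two caps from Lemma 5.1, take $\alpha$ from Theorem B, and write $S=S_{L^\sharp}$. Isomorphic orders give equivalent objects by Lemma 4.1. It remains to check that the objects have the stated form and determine $L$.

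**(a)** Let $r$ be a knotted ray with exterior $E$. Use the caps $(N_0,\zeta_0)$ and $E$. By Lemma 4.2, $N_0\cup S$ is a half-space, so it can be identified rel boundary with the regular neighborhood of $r$. Thus $N_0\cup S\cup E\cong\mathbb R^3$, and $\zeta_0$ becomes a ray $r_L$ in that neighborhood. By Theorem B, $r_L$ is equivalent to $r_{L'}$ exactly when $L\cong L'$.

**(b)** In the same copy of $\mathbb R^3$, take the plane $\partial N_0$. Its sides are the half-space $N_0$ and $X=S\cup E$. The manifold $X$ is homeomorphic to the one formed from $S$ using a collar and $E$ as caps, and we take $\alpha$ for these caps. By Proposition 6.2, $\mathcal G(X)$ is nonempty, whereas $\mathcal G(N_0)$ is empty. So an equivalence between two of these planes matches the sides $X$, and Theorem B applies.

**(c)** Use $(N_0,\zeta_0)$ and $N_1$ with $k-1$ parallel rays. The total space is $M_{L^\sharp}\cong\mathbb R^3$. Each ray has $N_0$ or $N_1$ as a regular neighborhood, so it is unknotted by Lemma 4.2. Theorem B applies.

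**(d)** In the case $k=2$ of (c), take the line $\mathbb R\times\{0\}\subset M_{L^\sharp}$. The homeomorphisms of Lemma 4.1 preserve it. It agrees with $\zeta_0\cup\zeta_1$ outside a compact set, so it has the same invariant $\mathcal G$.

**(e)** Use the cap of Lemma 5.1(4) on both sides, viewed as $C_i\subset N_i$. Then $C_0\cup S\cup C_1$ is an open subset of $M_{L^\sharp}\cong\mathbb R^3$. It is contractible, being a union of three contractible manifolds along two planes. Theorem B applies.

**(f)** Let $X$ be the manifold in (b). It is contractible, being a deformation retract of $\mathbb R^3$, and $\partial X=\Pi$. For $d=n-2\ge2$, form the open PL $n$-manifold
$$V=\partial(X\times D^d)=(X\times S^{d-1})\cup(\Pi\times D^d).$$
Since $X$ deformation retracts to $\Pi$, the manifold $V$ deformation retracts to $\Pi\times D^d$. So $V$ is contractible and has one end. The projection $p:V\to X$ is proper and surjective with connected fibers, so $X$ also has one end.

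Let $U_m^\circ$ be the component of $\{h>m\}\subset X$ containing the annulus $\Pi\cap\{h>m\}$. The sets $U_m^\circ$ and $p^{-1}(U_m^\circ)$ are cofinal neighborhoods of infinity in $X$ and $V$. By van Kampen's theorem, $p$ induces isomorphisms
$$\pi_1\bigl(p^{-1}(U_m^\circ)\bigr)\cong\pi_1(U_m^\circ).$$
Hence $\mathcal G(V)\cong\mathcal G(X)$, and the homeomorphism type of $V$ determines $L$. Conversely, isomorphic orders give PL homeomorphic 3-manifolds $X$, and so PL homeomorphic manifolds $V$.

### The reductions are Borel

For fixed $\alpha$, the order $L^\sharp$ can be coded on $\mathbb N$ continuously in $L$. The part of a slab up to height $m$ depends only on the ordering of $\{0,\dots,m-1\}$. Triangulate the slab one height interval at a time, extending fixed triangulations of the boundary planes and keeping the axis as a subcomplex. The caps have fixed triangulations. This makes all six constructions Borel, and completes the proof of Theorem A. ∎

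**Concrete subsets of $\mathbb R^3$.** The examples in (a)–(e) can also be produced in a Borel way as actual subsets of $\mathbb R^3$. Recursively choose an exhaustion of the triangulated copy of $\mathbb R^3$ by balls, each in the interior of the next, with rational PL homeomorphisms onto $[-m,m]^3$ that extend one another. The region between nested PL balls is $S^2\times[0,1]$, so each choice can be continued. There are countably many options at each step, and we take the first.

**The statements in $S^3$.** The examples in (a)–(d) are wild at infinity. Otherwise, the relevant neighborhoods of infinity could be chosen with cyclic or free fundamental groups, into which $\Gamma$ cannot embed by Lemma 3.1(4), and $\mathcal G$ would be empty. So every equivalence between their closures in $S^3$ fixes infinity. This gives the lower bounds for wild arcs, spheres and knots stated in §1.

## 8. Two remaining questions

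Theorem A(c) with $k=2$ settles the two-component analogue of Borromean rays. Our construction does not give three rays of which every pair is unknotted, and we do not know whether equivalence of Borromean rays is Borel.

We also do not know whether equivalence is Borel for rays of finite penetration index, meaning rays that meet the boundaries of some exhaustion by balls in a bounded number of points. In both cases, a classification by sequences of blocks in the spirit of [CMRS] remains possible.
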